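\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Ocal}{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}

\title{Powerful values of polynomials over function fields:\\
a proof by one determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Pasten's theorem on B\"uchi's problem in
arbitrary exponent for function fields, with a smaller constant than in
the original statement. The proof counts the zeros of a single
determinant and never leaves the given curve.
\end{abstract}

\tableofcontents

\section{Introduction and results}

In connection with Hilbert's tenth problem, B\"uchi asked whether a long
enough sequence of integer squares with all second differences equal to
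$2$ must consist of the squares of consecutive integers. Such a sequence
lists the values of a monic quadratic polynomial, so the question has a
natural counterpart for functions and for any exponent.

Throughout, $K$ is an algebraically closed field of characteristic zero
and $C$ is a smooth projective curve of genus $g$ over $K$.

\begin{problem}\label{Buchi}
Given $n\ge2$, is there a number $M$, depending only on $n$ and $g$, for
which the following holds? A monic polynomial in $K(C)[s]$ of degree $n$
whose values at $M$ elements of $K$ are $n$-th powers either lies in
$K[s]$ or is itself an $n$-th power.
\end{problem}

Vojta \cite{Vojta} settled the case $n=2$, and Pheidas and Vidaux
\cite{PV} treated cubes in polynomial rings. Pasten \cite{Pasten} gave a
positive answer for every $n$, under a weaker hypothesis on the values.
Following him, call an element of $K(C)$ \emph{$\mu$-powerful} if each of
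its zeros has order at least $\mu$; its poles are unrestricted. We prove
his theorem in the following form.

\begin{theorem}\label{Main}
Let $\mu\ge n\ge2$, and let
$$
F(s,t)=s^n+a_{n-1}s^{n-1}t+\cdots+a_0t^n\in K(C)[s,t]
$$
have at least one non-constant coefficient. Suppose that $F(b)$ is
$\mu$-powerful for all $b$ in a set $B\subset\Pro^1(K)$ with
$$
|B|\ge n(4g+5).
$$
Then $\mu=n$ and $F=(s+\nu t)^n$ for some $\nu\in K(C)$.
\end{theorem}

Here $F(b)$ is defined up to a factor in $K^\times$, which does not
affect its zeros. The statement of \cite[Theorem 1.5]{Pasten} is the
same, except that it requires
$$
|B|\ge 2n(n+1)\left(g+n\binom{3n-1}{n}\right).
$$
This number is at least $6n(g+2)>n(4g+5)$, so Theorem \ref{Main} contains
Pasten's result.

The proof in \cite{Pasten} takes place on the surface $C\times\Pro^1$. It
normalizes the components of the curve $F=0$, compares the
Riemann--Hurwitz formulas of their two projections, and controls singular
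points and branch points by a discriminant. Further treatments are in
\cite{Pasten2} and in the work of An, Huang and Wang \cite{AHW}. A
constant linear in $n$ for Problem \ref{Buchi} is already due to Pasten
and Wang \cite{PW}, who also deal with positive characteristic. They pass
to the extensions of $K(C)$ generated by roots of the polynomial, and
need an estimate for the genus of those fields
\cite[Proposition 2.4]{PW}.\footnote{What is said here about
\cite{AHW,Pasten2,PW} rests on recollection and on the account in
\cite{GSW}, where the genus estimate is reproduced. No result of these
papers is used below.}

The proof given here needs no surface, field extension, genus estimate,
discriminant or second main theorem. Let $H$ be the product of the
distinct monic irreducible factors of $F(s,1)$ that do not lie in $K[s]$.
We differentiate the \emph{coefficients} of $H$, and form the Sylvester
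determinant of $H$ and the resulting polynomial. This one function
accounts for the multiple zeros of all the values $H(b)$ at once. Its
zeros are counted using only that the divisor of a function has degree
$0$ and the divisor of a differential has degree $2g-2$.

The ingredients have precedents. Corvaja and Zannier \cite{CZ} count
multiple zeros of a polynomial in $S$-units as common zeros with a
derived polynomial. For non-constant coefficients see Capuano and Turchet
\cite[Section 4]{CT}, who use resultants for this purpose, and Guo, Sun
and Wang \cite[Section 3]{GSW}, whose coprimality argument is the one we
use. Rewriting a determinant at each point in terms of the linear forms
that vanish there is Cartan's way of handling the Wronskian
\cite{Cartan}. What this note adds is the observation that Cartan's
device, applied to the Sylvester determinant, gives Pasten's theorem
directly.

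Setting $t=1$ and $\mu=n$ in Theorem \ref{Main} gives the version used in
applications.

\begin{corollary}\label{Affine}
Let $f\in K(C)[s]$ be monic of degree $n\ge2$. If $f(b)$ is $n$-powerful
for $n(4g+5)$ distinct elements $b\in K$, then $f\in K[s]$ or
$f=(s+\nu)^n$ with $\nu\in K(C)$.
\end{corollary}

This answers Problem \ref{Buchi}. It is also the arithmetic input for the
definability and undecidability statements of \cite[Theorem 1.7]{Pasten}.

\section{Proof of Theorem \ref{Main}}

We may take $B$ finite. For $p\in C$, let $\Ocal_p$ be the local ring and
$z_p$ a uniformizer at $p$. For an integer $a$, put $a^+=\max\{a,0\}$.

\subsection{A reduction}

Write
$$
F(s,1)=G\,P_1^{m_1}\cdots P_k^{m_k},
$$
where $G\in K[s]$, the $m_i$ are positive, and the $P_i$ are distinct
monic irreducible elements of $K(C)[s]$ not lying in $K[s]$. By
hypothesis $k\ge1$. If some $m_i\ge\mu$, then
$n\ge m_i\deg P_i\ge\mu\ge n$ forces $m_i=\mu=n$ and $F(s,1)=P_i^n$ with
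$P_i$ linear, as desired. So we assume that
\begin{equation}\label{small}
m_i<\mu\quad\text{for all }i,
\end{equation}
and we will reach a contradiction by showing that $|B|<n(4g+5)$. Put
$$
H=P_1\cdots P_k,\qquad r=\deg H,\qquad
B'=\{b\in K:\ [b:1]\in B,\ G(b)\ne0\}.
$$
Then $1\le r\le n$, and $H$ has no root in $K$. Since $\deg G\le n-r$,
\begin{equation}\label{discard}
|B|\le|B'|+n-r+1.
\end{equation}

\subsection{Setup of the count}

For $p\in C$, let $h_p\ge0$ be the least integer such that
$H_p=z_p^{h_p}H$ lies in $\Ocal_p[s]$, and let $h=\sum_p h_p$. Some
coefficient of $H$ is non-constant and so has a pole; hence $h\ge1$. The
reduction $\overline H_p\in K[s]$ of $H_p$ modulo $z_p$ is non-zero. As
$H$ is monic, $\overline H_p$ has degree $r$ if $h_p=0$, and degree at
most $r-1$ if $h_p>0$.

For $b\in K$ define
$$
e_p(b)=\ord_pH_p(b)=h_p+\ord_pH(b).
$$
This integer is non-negative, and it is positive exactly when $b$ is a
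root of $\overline H_p$. Since the divisor of $H(b)\ne0$ has degree zero,
\begin{equation}\label{total}
\sum_{p\in C}e_p(b)=h\qquad\text{for every }b\in K.
\end{equation}
We will add these equalities over $b\in B'$, treating separately the
terms equal to $1$ and the terms greater than $1$.

\begin{lemma}\label{Simple}
At most $(r-1)h$ pairs $(p,b)\in C\times B'$ satisfy $e_p(b)=1$.
\end{lemma}

\begin{proof}
Let $(p,b)$ be such a pair, and suppose that $h_p=0$. By Gauss's lemma
the monic factors $P_i$ of $H$ lie in $\Ocal_p[s]$. As $\ord_pH(b)=1$,
one $P_i(b)$ has a simple zero at $p$ and the others are units. Then
$\ord_pF(b,1)=m_i$, which by \eqref{small} is impossible for a
$\mu$-powerful function. Thus $h_p>0$. There are at most $h$ such points
$p$, and for each of them $\overline H_p$ has at most $r-1$ roots.
\end{proof}

\subsection{Bounding the multiple zeros}

\begin{lemma}\label{Multiple}
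We have
$$
\sum_{p\in C}\sum_{b\in K}(e_p(b)-1)^+\le 2r(h+g-1).
$$
\end{lemma}

\begin{proof}
For non-constant $x\in K(C)$, let $\partial_x$ be the derivation of
$K(C)[s]$ that applies $d/dx$ to each coefficient. Identify a polynomial
of degree less than $2r$ with the column of its coefficients of
$1,s,\ldots,s^{2r-1}$. Fix one such $x$ and define
$$
W=\det\bigl(H,\ sH,\ \ldots,\ s^{r-1}H,\
\partial_xH,\ s\,\partial_xH,\ \ldots,\ s^{r-1}\partial_xH\bigr)\in K(C).
$$

First, $W\ne0$. Indeed, $\partial_xP_i$ is non-zero because
$P_i\notin K[s]$ and the characteristic is zero, and it has smaller
degree than $P_i$ because $P_i$ is monic. Therefore
$$
\partial_xH\equiv(\partial_xP_i)\prod_{j\ne i}P_j\not\equiv0\pmod{P_i}
$$
for each $i$, and $H$ is coprime to $\partial_xH$. A linear relation
among the columns reads $UH+V\partial_xH=0$ with $\deg U,\deg V<r$. It
gives $H\mid V$, whence $V=U=0$.

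Now fix $p\in C$ and write $z=z_p$. Let $A_p$ be the matrix formed in the
same way from $H_p$ and $\partial_zH_p$. We have
$$
H_p=z^{h_p}H,\qquad
\partial_zH_p=z^{h_p}\frac{dx}{dz}\,\partial_xH+\frac{h_p}{z}\,H_p .
$$
Column operations remove the last term, so
\begin{equation}\label{change}
\det A_p=z^{2rh_p}\left(\frac{dx}{dz}\right)^{r}W.
\end{equation}

Choose distinct $b_1,\ldots,b_{2r}\in K$ that include all the roots of
$\overline H_p$. Multiply $A_p$ on the left by the Vandermonde matrix
$(b_i^{\,j-1})_{1\le i,j\le2r}$, whose determinant is a non-zero
constant. This evaluates each column polynomial at the $b_i$, so the
$i$-th row of the product has the entries
$$
b_i^{\,j}\,H_p(b_i)\qquad\text{and}\qquad
b_i^{\,j}\,\frac{d}{dz}\bigl(H_p(b_i)\bigr)\qquad(0\le j<r).
$$
Each of them has order at least $(e_p(b_i)-1)^+$ at $p$. Since
$e_p(b)=0$ for every other $b\in K$, we get from \eqref{change}
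$$
\sum_{b\in K}(e_p(b)-1)^+\le\ord_p\det A_p=2rh_p+r\ord_p(dx)+\ord_pW.
$$
Summed over $p\in C$, the right side is $2rh+r(2g-2)+0$.
\end{proof}

\subsection{Completion of the proof}

Every integer $e\ge2$ satisfies $e\le2(e-1)$. Hence \eqref{total} and
Lemmas \ref{Simple} and \ref{Multiple} give
$$
h|B'|=\sum_{b\in B'}\sum_{p\in C}e_p(b)\le(r-1)h+4r(h+g-1).
$$
As $h\ge1$, we have $h+g-1<h(g+1)$, and so $|B'|<r-1+4r(g+1)$. By
\eqref{discard},
$$
|B|<n+4r(g+1)\le n(4g+5).
$$
This contradicts the hypothesis on $B$, and Theorem \ref{Main} is proved.
\qed

\end{document}
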